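\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Sr}{\mathsf S^r}

\begin{document}

\title{Tensor Fields on Projective Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$. We show that if the $r$-th tensor, symmetric or exterior power of its tangent bundle contains a product of $r$ very ample line bundles, then $X$ is a projective space or a quadric. For very ample polarizations, this settles Beauville's conjecture and its analogue for tensor powers in every characteristic. The proof rests on a sharp bound for the slopes of all Frobenius pull-backs of the tangent bundle. The bound is attained exactly by quadrics and by scrolls over curves.
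\end{abstract}

\maketitle

\section{Introduction and Results}

Let $X$ be a smooth connected projective variety of dimension $n\ge 1$ over an algebraically closed field $k$ of characteristic $p>0$. Let $T_X$ be its tangent bundle. For $r\ge 1$, the symbol $\Sr$ stands for any one of the $r$-th tensor, symmetric and exterior powers. Denote by $Q_n\subset\PP^{n+1}$ the smooth quadric, so that $(Q_1,\OO(1))=(\PP^1,\OO(2))$.

Over the complex numbers, Wahl \cite{Wa} proved that $T_X$ contains an ample line bundle only if $X$ is a projective space. Beauville \cite{Be} conjectured that if $L$ is ample and $\bigwedge^rT_X\otimes L^{-r}$ has a non-zero section, then $X$ is a projective space or a quadric. This was proved by Araujo, Druel and Kov\'acs \cite{ADK}. Druel and Paris \cite{DP} extended it to tensor powers, with $L^r$ replaced by the determinant of an ample bundle of rank $r$.

In positive characteristic, Wahl observed that $T_{Q_n}(-1)$ has a non-zero section when $p=2$ and $n$ is odd. Furukawa \cite{Fu} treated $r=1$ for complete intersections. Fujino and Sato \cite{FS} recently established Beauville's characterization for toric varieties. We treat all $X$, all $r$ and all $p$, for very ample line bundles.

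\begin{thm}\label{thm:1}
Let $L_1,\dots,L_r$ be very ample line bundles on $X$. Suppose
$$
H^0(X,\Sr T_X\otimes L_1^{-1}\otimes\cdots\otimes L_r^{-1})\neq 0.
$$
Then, for some $i$, the pair $(X,L_i)$ is isomorphic to $(\PP^n,\OO(1))$ or to $(Q_n,\OO(1))$.
\end{thm}

For exterior powers the exact list is as follows. It differs from the complex list only when $p=2$.

\begin{thm}\label{thm:2}
Let $L$ be very ample and $1\le r\le n$. Then $H^0(X,\bigwedge^rT_X\otimes L^{-r})\ne0$ if and only if one of the following holds:
\begin{enumerate}
\item $(X,L)\cong(\PP^n,\OO(1))$;
\item $(X,L)\cong(Q_n,\OO(1))$ and $r=n$;
\item $(X,L)\cong(Q_n,\OO(1))$, $p=2$ and $n-r$ is even.
\end{enumerate}
\end{thm}

The proofs use the projective embedding throughout. We make no claim about line bundles that are only ample.

Tensor products do not preserve semi-stability in characteristic $p$. To control $\Sr T_X$, one has to control the pull-backs of $T_X$ by all powers of the absolute Frobenius morphism $F$. Fix an embedding $X\subset\PP^N$ of degree $d$, with hyperplane class $H$. Measure slopes against $H^{n-1}$ and set
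$$
L_{\max}(T_X)=\sup_{e\ge0}\ p^{-e}\mu_{\max}(F^{e*}T_X).
$$
We call $X$ a \emph{scroll} if $n\ge2$ and $X$ is a $\PP^{n-1}$-bundle over a smooth curve, with linearly embedded fibers.

\begin{thm}\label{thm:3}
Suppose $d\ge2$.
\begin{enumerate}
\item One has $L_{\max}(T_X)\le d$. Equality holds if and only if $X$ is a quadric or a scroll.
\item If $d\ge3$, there is a constant $0\le c<1$ with the following property. For every $r\ge1$ and every nef line bundle $M$ with $H^0(X,\Sr T_X\otimes M^{-1})\ne0$, the self-intersection number of $M$ satisfies
$$
(M^n)\le (cr)^n d.
$$
\end{enumerate}
In particular, if $d\ge3$, then $H^0(X,(\Sr T_X)(-m))=0$ for all $m>cr$, so $T_X(-1)$ is not pseudo-effective.
\end{thm}

Part (1) is a counterpart, for Frobenius pull-backs, of H\"oring's results \cite{Ho} on the generic positivity of twisted cotangent sheaves of complex varieties. The idea of restricting to a curve section comes from that setting.

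The main work lies in the case of equality, because the characteristic zero theory of foliations is not available. A subsheaf of maximal slope in $F^{e*}T_X$ defines a family of linear spaces tangent to $X$. We show that either these spaces lie in $X$, or the tangent spaces of $X$ or of a surface section have a common point. For $d\ge3$ the second possibility is ruled out by inseparable descent and a deformation argument.

\section{Slopes and Curve Sections}

For a non-zero torsion-free sheaf $E$ on $X$, put $\deg E=c_1(E)\cdot H^{n-1}$ and $\mu(E)=\deg E/\operatorname{rank}E$. Define $L_{\max}(E)$ as above. The sheaf $E$ is \emph{strongly semi-stable} if every $F^{e*}E$ is semi-stable. We use the following results.

\begin{enumerate}
\item[(a)] For large $e$, the Harder--Narasimhan factors of $F^{e*}E$ are strongly semi-stable \cite[Theorem 2.7]{La}. In particular, the supremum defining $L_{\max}(E)$ is attained.
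\item[(b)] A tensor product of strongly semi-stable sheaves is, modulo torsion, strongly semi-stable \cite{RR}, \cite[Theorem 6.1]{La}.
\item[(c)] Nef divisors satisfy $(D_1\cdots D_n)^n\ge (D_1^n)\cdots(D_n^n)$, in any characteristic \cite[Section 1.6]{Lz}.
\end{enumerate}

\begin{prop}\label{prop:tensor}
For a vector bundle $E$, every line bundle $M\subset\Sr E$ satisfies $\deg M\le rL_{\max}(E)$.
\end{prop}

\begin{proof}
Take $e$ as in (a), and let $E_i$ be the Harder--Narasimhan factors of $F^{e*}E$. Away from a closed set of codimension at least two, $F^{e*}\Sr E$ is filtered by bundles $\bigotimes_i\mathsf S^{r_i}E_i$ with $\sum r_i=r$. Each non-zero such bundle is a quotient of $\bigotimes_iE_i^{\otimes r_i}$ and has the same slope. By (b) it is semi-stable, of slope at most $rp^eL_{\max}(E)$. The line bundle $M^{p^e}$ has a non-zero map to one of them.
\end{proof}

Let $\PP^N=\PP(V)$ be the space of lines in a vector space $V$. We regard a point $x\in X$ as a line in $V$, and write $\widehat T_x\subset V$ for the cone over the embedded tangent space. Set
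$$
\T=T_X(-1).
$$
The fiber of $\T$ at $x$ is $\widehat T_x/x$.

Suppose $K\subset V$ has codimension $n-1$ and $\PP(K)$ meets $X$ transversally. Then $C=X\cap\PP(K)$ is a smooth connected curve of degree $d$, and there is an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow T_C(-1)\longrightarrow\T|_C\longrightarrow (V/K)\otimes\OO_C\longrightarrow0.
\end{equation}
On fibers, the surjection is induced by the projection $V\to V/K$.

\begin{prop}\label{prop:curve}
Suppose $d\ge2$, and let $G\subset F^{e*}\T|_C$ be a subsheaf. Then $\deg G\le0$. If $d\ge3$ and $\deg G=0$, then $G$ maps isomorphically onto $F^{e*}(W\otimes\OO_C)$ for some subspace $W\subset V/K$.
\end{prop}

\begin{proof}
The degree of $T_C(-1)$ is at most $2-d$. Pull back (\ref{eq:normal}) by $F^e$. Then $G$ is an extension of a subsheaf $G''$ of a trivial bundle by a subsheaf $G'$ of $F^{e*}(T_C(-1))$. Both have degree at most zero.

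Suppose $d\ge3$ and $\deg G=0$. Then $G'=0$ and $\deg G''=0$. Let $s$ be the rank of $G''$. Some coordinate projection $G''\to\OO_C^{s}$ is injective, and is then an isomorphism for degree reasons. Thus $G''$ is spanned by constant sections. Since $k$ is perfect, it has the stated form.
\end{proof}

\section{Varieties with Concurrent Tangent Spaces}

A projective variety is called \emph{strange} if its embedded tangent spaces have a common point. We need the following auxiliary statement. It is due to Lluis and Samuel for curves \cite{Sa}, to Kleiman and Piene for hypersurfaces \cite{KP}, and to Furukawa for complete intersections \cite{Fu}. Since we apply it to arbitrary smooth varieties, we give a full proof.

\begin{prop}\label{prop:strange}
If the smooth variety $X\subset\PP^N$ is strange, then $d\le2$.
\end{prop}

\begin{proof}
We may assume that $X$ spans $\PP^N$ and is not linear. Choose coordinates $x_0,\dots,x_{N-1},z$ in which the common point is $v=(0:\cdots:0:1)$. The homogeneous ideal $I$ of $X$ is then stable under $\partial/\partial z$.

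\smallskip
\noindent\textsl{Descent.}
Let $R$ be a $k$-algebra. An ideal of $R[t]$ that is stable under $d/dt$ is generated by its intersection with $R[t^p]$. This is a special case of Cartier descent \cite{Ka}. To check it, write an element of the ideal as $\sum_{j<p}t^jf_j$ with $f_j\in R[t^p]$. Repeated differentiation shows in turn that $f_{p-1},\dots,f_0$ lie in the ideal.

Hence $I$ is generated by elements of $k[x,z^p]$. If it were generated by elements of $k[x,z^q]$ for every power $q$ of $p$, it would be generated by elements of $k[x]$. Then $X$ would be a smooth cone, hence linear. So there is a largest such $q$, and $q\ge p$.

Give a variable $w$ the degree $q$. Let $J\subset k[x,w]$ be the preimage of $I$ under $w\mapsto z^q$, and put $B=k[x,w]/J$. Then $B$ is a graded domain and
$$
k[x,z]/I=B[z]/(z^q-w).
$$
By the maximality of $q$, the ideal $J$ is not stable under $\partial/\partial w$.

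\smallskip
\noindent\textsl{Deformation.}
Let $A$ be the affine space of forms of degree $q$ in $x_0,\dots,x_{N-1}$. For $P\in A$, put
$$
X_P=\operatorname{Proj}B[z]/(z^q-w-P).
$$
The graded ring of the total family is free over $B\otimes\OO(A)$. Hence the $X_P$ form a flat projective family over $A$. As $X_0=X$, the general $X_P$ is smooth of dimension $n$.

Let $Y=\operatorname{Spec}B/(x_0-1)$. This is an integral variety of dimension $n$; denote its smooth locus by $Y^\circ$. The chart $x_0=1$ of $X_P$ is the hypersurface $z^q=w+P$ in $Y\times\mathbb A^1$. It is singular above every critical point of $w+P$ on $Y^\circ$. Therefore $w+P$ has no critical point on $Y^\circ$ when $P$ is general. It follows that
\begin{equation}\label{eq:critical}
\text{no function $w+P$ has an isolated critical point on $Y^\circ$.}
\end{equation}
Indeed, the set of pairs $(y,P)$ with $d(w+P)(y)=0$ is locally cut out of $Y^\circ\times A$ by $n$ equations. Its components have dimension at least $\dim A$. A component passing through an isolated point of a fiber would therefore dominate $A$.

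\smallskip
\noindent\textsl{Reduction to a hypersurface.}
Since $J$ is not stable under $\partial/\partial w$, the differentials $dx_i$ span the cotangent space at a general point $y\in Y^\circ$. Make a linear change of the $x_i$ that fixes $x_0$. We may then assume that $x_1,\dots,x_n$ are local parameters at $y$, and that $x_i\in\mathfrak m_y^2$ for $i>n$.

Every polynomial of degree at most two in $x_1,\dots,x_{N-1}$ is the restriction of some $P\in A$. So the class of $w+P$ modulo $\mathfrak m_y^3$ can be prescribed at will. Unless $p=2$ and $n$ is odd, we can produce a non-degenerate critical point, contrary to (\ref{eq:critical}).

Thus $p=2$ and $n$ is odd. Suppose $N>n+1$. The function $f=x_{n+1}\in\mathfrak m_y^2$ is non-zero, because $X$ spans $\PP^N$. Expand it as a power series in $x_1,\dots,x_n$. After a linear change of these parameters, its lowest homogeneous part does not vanish at $(0,\dots,0,1)$. Choose $P$ so that $g=w+P$ satisfies
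$$
g\equiv x_1x_2+x_3x_4+\cdots+x_{n-2}x_{n-1}\pmod{\mathfrak m_y^3}.
$$
Let $h$ be either $f$ or $x_nf$, and put $g_t=g+th$. Each $g_t$ has the form $w+P'$ with $P'\in A$, and has a critical point at $y$.

Let $\delta(t)$ be the Hessian determinant of $g_t$ at $y$ in the variables $x_1,\dots,x_{n-1}$. Then $\delta(0)\ne0$. By the implicit function theorem, the equations $\partial g_t/\partial x_i=0$ for $i<n$ define a smooth formal curve $\gamma_t(u)$ through $y$. It is parametrized by $u=x_n$ and has coefficients in $k[t,\delta^{-1}]$. The curve $\gamma_0$ is tangent to the $x_n$-axis.

By (\ref{eq:critical}), for each value of $t$ with $\delta(t)\neq0$, the whole curve $\gamma_t$ lies in the critical scheme of $g_t$. Hence, identically in $t$,
$$
\frac{\partial}{\partial u}\,g_t(\gamma_t(u))=0,
\qquad
\frac{\partial}{\partial t}\,g_t(\gamma_t(u))=h(\gamma_t(u)).
$$
Comparing mixed derivatives, we see that $h(\gamma_0(u))$ has derivative zero. Put $\bar f(u)=f(\gamma_0(u))$. The two choices of $h$ give $\bar f'=0$ and $(u\bar f)'=0$, so $\bar f=0$. This contradicts the condition on the lowest homogeneous part of $f$. Therefore $N=n+1$.

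\smallskip
\noindent\textsl{The hypersurface.}
Let $\Phi\in k[x,z^2]$ be the equation of $X$. The $n+1$ derivatives $\partial\Phi/\partial x_i$ have a common zero in $\PP^{n+1}$, which cannot lie on $X$. By Euler's formula, $d$ is even. Hence $\Phi$ has no term $x_iz^{d-1}$, and smoothness forces $v\notin X$. So $v$ defines a nowhere vanishing section of $\T$. Since $c(\T)=(1-H)^{-1}(1+(d-1)H)^{-1}$, we obtain
$$
0=\deg c_n(\T)=1-(1-d)^{n+1}.
$$
This gives $d=2$.
\end{proof}

\section{The Tangent Bundle and Its Tensor Powers}

\subsection{Subsheaves of maximal slope}

Suppose $d\ge2$. Let $\G\subset F^{e*}\T$ be a saturated subsheaf of rank $s\ge1$. It is a subbundle over an open set $U$ whose complement has codimension at least two. Call a subspace $K\subset V$ of codimension $n-1$ \emph{good} if $\PP(K)$ meets $X$ transversally in a curve $C\subset U$. The good subspaces form a dense open subset of the Grassmannian.

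Restricting to such a curve and applying Proposition~\ref{prop:curve}, we find $\deg\G\le0$. Hence
$$
L_{\max}(T_X)=L_{\max}(\T)+d\le d.
$$
Equality holds for a quadric, since then $\deg\T=0$. It also holds for a scroll $X\to B$ with fiber class $D$. Indeed, $T_{X/B}(-1)$ has first Chern class numerically equal to $H-dD$, and so has degree zero.

Conversely, suppose that $d\ge3$ and $L_{\max}(T_X)=d$. By (a), we can choose $e$ and $\G$ with $\deg\G=0$. Since $k$ is perfect, the fiber of $\G$ at $x\in U$ is the Frobenius twist of a unique subspace $\Lambda_x/x$ of $\widehat T_x/x$. Thus
$$
x\subset\Lambda_x\subset\widehat T_x,\qquad\dim\Lambda_x=s+1.
$$
The map $x\mapsto\Lambda_x$ becomes a morphism after composition with a power of the Frobenius of the Grassmannian. In particular, it is continuous and does not raise dimensions.

By Proposition~\ref{prop:curve}, we have $s\le n-1$, and every good $K$ has the following property:
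\begin{equation}\label{eq:star}
\begin{gathered}
\text{the image of $\Lambda_x$ in $V/K$ has dimension $s$}\\
\text{and is the same for all $x\in X\cap\PP(K)$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\textsl{The case $s\le n-2$.}
Consider the triples $(x,y,K)$ where $x\ne y$ are points of $U$ and $K\supset x+y$. They form an irreducible variety, in which the triples with $K$ good form a non-empty open set. So for general $x$ and $y$, the general $K\supset x+y$ is good.

For such $K$, the image of $\Lambda_x+\Lambda_y$ in $V/K$ has dimension
$$
\min\{\dim(\Lambda_x+\Lambda_y)-2,\ n-1\}.
$$
By (\ref{eq:star}) this equals $s$, so $\dim(\Lambda_x+\Lambda_y)=s+2$. By semi-continuity, $\dim(\Lambda_x\cap\Lambda_y)\ge s$ for all $x,y\in U$.

Fix a general pair $x,y$, and put $W_0=\Lambda_x\cap\Lambda_y$ and $W_1=\Lambda_x+\Lambda_y$. Any other member $\Lambda$ of the family meets $\Lambda_x$ and $\Lambda_y$ in hyperplanes of $\Lambda$. If these hyperplanes coincide, then $\Lambda\supset W_0$. If not, they span $\Lambda$, and $\Lambda\subset W_1$. Both conditions are closed and $U$ is irreducible, so one of them holds throughout $U$.

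The second would give $X\subset\PP(W_1)$, which has dimension $s+1<n$. So every $\widehat T_x$ contains $W_0\ne0$. This contradicts Proposition~\ref{prop:strange}.

\smallskip
\noindent\textsl{The case $s=n-1$.}
Now (\ref{eq:star}) says that $\Lambda_x\cap K=x$ whenever $K$ is good and $x\in X\cap\PP(K)$.

Let $K'\subset V$ be a general subspace of codimension $n-2$. Then $S=X\cap\PP(K')$ is a smooth connected surface of degree $d$, and a general hyperplane of $K'$ is good. For $x$ in a dense open set $S^\circ\subset S$, the space
$$
\ell_x=\PP(\Lambda_x\cap K')
$$
is a line tangent to $S$ at $x$. No good hyperplane of $K'$ contains any of these lines. Let $\Gamma$ be the closure of $\{\ell_x: x\in S^\circ\}$ in the Grassmannian of lines. It is irreducible, of dimension at most two.

Suppose $\dim\Gamma=2$, and put $m=\dim\PP(K')$. In the dual projective space, the hyperplanes containing a line $\ell$ form a linear space $\ell^\perp$ of dimension $m-2$. The union
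$$
Z=\bigcup_{\ell\in\Gamma}\ell^\perp
$$
is closed and irreducible. It misses the open set of good hyperplanes, so it is a hypersurface.

The variety of pairs $(\ell,\zeta)$ with $\ell\in\Gamma$ and $\zeta\in\ell^\perp$ has dimension $m$. Hence infinitely many of the spaces $\ell^\perp$ pass through each $\zeta\in Z$, and their union is all of $Z$. Thus $Z$ contains the line joining any two of its points, and is a hyperplane. This means that all the lines $\ell_x$ pass through one point. Then $S$ is strange, which contradicts Proposition~\ref{prop:strange}.

Therefore $\dim\Gamma\le1$. The union of the lines in $\Gamma$ is irreducible, has dimension at most two, and contains $S^\circ$. So it equals $S$, and $\ell_x\subset X$. Now fix a general point $x$ and let $K'\supset x$ vary. The resulting lines fill a dense subset of $\PP(\Lambda_x)$. Hence $\PP(\Lambda_x)\subset X$, and $X$ contains infinitely many linear spaces of dimension $n-1$.

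Let $B$ be a positive-dimensional component of the Hilbert scheme of these linear spaces. For a member $D$, write $\OO_D(D)=\OO_D(a)$. The number $a=D^2\cdot H^{n-2}$ is constant on $B$, and $a\ge0$ because $D$ moves. The Hodge index theorem on a surface section gives
$$
ad\le(D\cdot H^{n-1})^2=1.
$$
So $a=0$, and distinct members are disjoint. Since $h^0(\OO_D)=1$ and $h^1(\OO_D)=0$, the Hilbert scheme is a smooth curve along $B$. The map from the universal family to $X$ is \'etale, proper and injective. Hence it is an isomorphism, and $X$ is a scroll. This proves part (1) of Theorem~\ref{thm:3}.

\subsection{Line bundles in tensor powers}

Suppose $d\ge3$. Let $M$ be a nef line bundle with a non-zero map $M\to\Sr T_X$.

\smallskip
\noindent\textsl{The case where $X$ is not a scroll.}
By part (1), there is a constant $0\le c<1$ with $L_{\max}(T_X)\le cd$. Proposition~\ref{prop:tensor} and (c) give
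$$
(M^n)\,d^{n-1}\le(M\cdot H^{n-1})^n\le(crd)^n,
$$
as required.

\smallskip
\noindent\textsl{The case of a scroll.}
Let $\pi:X\to B$ be the projection, with fiber class $D$. Then $X$ is the space of rank one quotients of $E=\pi_*\OO_X(1)$, an ample bundle of rank $n$ and degree $d$. By (a), the minimal slope of $F^{e*}E$ tends to infinity with $e$. Fix a point $o\in B$, and choose $q=p^e\ge n$ such that $(F^{e*}E)(-o)$ is globally generated.

A general choice of $n-1$ sections of this bundle gives an exact sequence of vector bundles
$$
0\longrightarrow\OO_B(o)^{\oplus(n-1)}\longrightarrow F^{e*}E\longrightarrow Q\longrightarrow0,
\qquad \deg Q=qd-n+1.
$$
It defines a morphism $\varphi:B\to X$ with $\pi\varphi=F^e$ and $\varphi^*\OO_X(1)=Q$. As the sections vary, the images of these morphisms meet each fiber of $\pi$ in a dense set. So we may assume that $\varphi^*M\to\Sr\varphi^*T_X$ is non-zero.

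We have
$$
\varphi^*T_{X/B}=Q(-o)^{\oplus(n-1)},
\qquad
\deg F^{e*}T_B\le 2q\le qd-n.
$$
Hence $\Sr\varphi^*T_X$ is filtered by line bundles of degree at most $r(qd-n)$, and $\deg\varphi^*M\le r(qd-n)$. Write the numerical class of $M$ as $r(aH+bD)$. Then $a\ge0$, and the last inequality reads
$$
a(qd-n+1)+bq\le qd-n.
$$
Substituting this bound for $b$, we obtain
$$
r^{-n}(M^n)=a^{n-1}(ad+nb)\le\Bigl(d-\frac nq\Bigr)\,a^{n-1}\bigl(n-(n-1)a\bigr)\le d-\frac nq.
$$
The last step holds because $a^{n-1}(n-(n-1)a)\le1$ for $a\ge0$. So we may take $c^n=1-n/(qd)$. This completes the proof of Theorem~\ref{thm:3}.

\smallskip
Now let $L_1,\dots,L_r$ be as in Theorem~\ref{thm:1}. Embed $X$ by an $L_i$ whose degree $d=(L_i^n)$ is smallest. By (c), every intersection number $(L_{j_1}\cdots L_{j_n})$ is at least $d$. Hence $M=L_1\otimes\cdots\otimes L_r$ satisfies $(M^n)\ge r^nd$. Theorem~\ref{thm:3} then forces $d\le2$, so $X$ is a linear space or a quadric. This proves Theorem~\ref{thm:1}.

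\subsection{Exterior powers on quadrics}

On $\PP^n$ the bundle $\bigwedge^r\T$ is globally generated. By Theorem~\ref{thm:1}, it remains to consider $X=Q_n$. Here $\det\T$ is trivial, so
$$
\textstyle\bigwedge^r\T\cong\bigwedge^{n-r}\T^\vee.
$$
This settles the case $r=n$. Let $\beta$ be the polar bilinear form of the quadric. Then $\widehat T_x=x^\perp$, and $\beta$ induces a bilinear form on $\T$. The radical of $\beta$ is a line if $p=2$ and $n$ is odd, and is zero otherwise.

Suppose $p=2$. The induced form on $\T$ is alternating, of rank $2\lfloor n/2\rfloor$. For $2j\le n$, its Pfaffians of order $2j$ define a non-zero section of $\bigwedge^{2j}\T^\vee$. Hence $\bigwedge^r\T$ has a non-zero section whenever $n-r$ is even.

Conversely, let $p$ be arbitrary, and let $\sigma$ be a non-zero section of $\bigwedge^r\T$ with $r<n$. A general hyperplane section $X'$ gives an exact sequence
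$$
0\longrightarrow T_{X'}(-1)\longrightarrow\T|_{X'}\longrightarrow\OO_{X'}\longrightarrow0.
$$
Contracting $\sigma$ with the surjection yields a section of $\bigwedge^{r-1}(T_{X'}(-1))$. This section is non-zero, because a general hyperplane through a general point $x$ induces a general linear form on the fiber of $\T$ at $x$.

After $r-1$ such steps, we obtain a non-zero section of $T_{Q_m}(-1)$, where $m=n-r+1\ge2$. Since $H^1(Q_m,\OO(-1))=0$, the Euler sequence lifts it to a non-zero constant vector that lies in every $\widehat T_x$. This vector belongs to the radical of the polar form of $Q_m$. Hence $p=2$ and $m$ is odd, that is, $n-r$ is even. This proves Theorem~\ref{thm:2}.

\begin{thebibliography}{99}

\bibitem{ADK} C. Araujo, S. Druel and S. J. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. 174 (2008), 233--253.

\bibitem{Be} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

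\bibitem{DP} S. Druel and M. Paris, \emph{Characterizations of projective spaces and hyperquadrics}, Asian J. Math. 17 (2013), 583--595.

\bibitem{FS} O. Fujino and H. Sato, \emph{Characteristic-free characterizations of projective space for smooth toric varieties}, arXiv:2609.03282.

\bibitem{Fu} K. Furukawa, \emph{Cohomological characterization of hyperquadrics of odd dimensions in characteristic two}, arXiv:1304.1634.

\bibitem{Ho} A. H\"oring, \emph{Twisted cotangent sheaves and a Kobayashi--Ochiai theorem for foliations}, Ann. Inst. Fourier 64 (2014), 2465--2480.

\bibitem{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{KP} S. Kleiman and R. Piene, \emph{On the inseparability of the Gauss map}, in: Enumerative Algebraic Geometry, Contemp. Math. 123, Amer. Math. Soc., 1991, 107--129.

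\bibitem{La} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{Lz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem{Sa} P. Samuel, \emph{Lectures on Old and New Results on Algebraic Curves}, Tata Institute of Fundamental Research, 1966.

\bibitem{Wa} J. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983), 315--322.

\end{thebibliography}

\end{document}
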